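# A finite formula for the tail decay rates of generalized Jackson networks in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the logarithmic tail asymptotics of the stationary distribution of a light-tailed generalized Jackson network with any number of stations and arbitrary routing. The rate function is the minimum of finitely many explicit convex programs. The same formula holds for every stable Harrison–Reiman reflected Brownian motion. The key step is an a priori bound on the number of segments of an optimal path. We also remove an assumption that Miyazawa conjectured to be unnecessary, prove Puhalskii's conjectured conservation of momenta, and disprove his conjecture that $d$ segments suffice for $d$ stations.

## 1. Introduction

The problem is to express the stationary tail decay rates of a generalized Jackson network with $d$ stations in terms of its primitives.

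**Known results for networks.** Decay rates of individual queues are known for tandem, intree and certain acyclic networks [10, 3, 2]. With feedback, Miyazawa solved the case $d=2$, first for phase-type distributions [14] and then under a uniform bound (A1) on residual lifetimes [15]. He conjectured that (A1) is unnecessary. For $d\ge3$ he obtained only bounds.

Puhalskii [16] proved a large deviation principle (LDP) in all dimensions, assuming exogenous arrivals at every station and positive densities at zero. Its rate function is an infimum over paths. Majewski [13] approximates such problems by infinite sequences of finite-dimensional ones.

Most recently, Puhalskii [17] identified the Hamiltonian and studied $d=2,3$. He argues that optimal paths are piecewise linear, being straight within each face of the orthant. This does not bound the number of changes of face. He conjectures that momenta of nonempty queues are conserved, and that optimal paths have at most $d$ segments, passing through increasing faces.

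**Known results for reflected Brownian motion.** The variational problem is solved for $d=2$ [1]. In higher dimensions one can optimize over paths with a prescribed number of segments [12]. For $d=3$ five segments can be needed [7], and outside the Harrison–Reiman class an infinite spiral can be optimal [11].

**What is new.** For both models and every $d$, we bound the number of segments of all optimal paths, uniformly in the endpoint. This gives a finite, exact formula for the rate function, for the convergence domain of the moment generating function, and for all marginal decay rates. The bound depends on the data and is not claimed to be sharp.

## 2. Models and results

Let $P\ge0$ be a $d\times d$ matrix of spectral radius less than one. Put $R=I-P^{\mathsf T}$, and let $\beta\ge1$ be the largest column sum of $(I-P)^{-1}$. Write $S(z)=\{j:z_j>0\}$ and $h_C(x)=\sup_{\theta\in C}\theta\cdot x$. Inequalities and absolute values of vectors are coordinatewise.

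**Model J (generalized Jackson network).** There are $d$ single-server stations with routing matrix $P$ and exit probabilities $p_{j0}$. Every station is reachable by exogenous customers.

There is one independent renewal *clock* for each exogenous stream and one for each server. Arrival clocks always run. The clock of server $j$ runs while queue $j$ is nonempty. Clock $c$ has i.i.d. lifetimes $T_c>0$, each drawn when it begins. When it rings, the queue vector changes by an independent copy of $\xi_c$. For arrivals at $i$, $\xi_c=e_i$. For server $j$, $\xi_c=e_l-e_j$ with probability $p_{jl}$, where $e_0=0$.

As in [15], each $T_c$ has a moment generating function that is finite near zero and diverges at the right end of its domain. We assume that service times are not constant. Following [15], define
$$s_c(\theta)=\log \mathbb Ee^{\theta\cdot\xi_c},\qquad \mathbb Ee^{-g_c(s)T_c}=e^{-s},\qquad \gamma_c=g_c\circ s_c,\qquad \gamma=\sum_c\gamma_c .$$
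The $g_c$ are smooth and convex, with $g_c'>0$, and $g_c''>0$ for servers. Write $\gamma=\Lambda+\sum_j\gamma_j$, where $\gamma_j$ belongs to server $j$ and $\Lambda$ collects the arrivals.

We assume that $K=\{\gamma\le0\}$ is bounded, as is taken to be the case in [15]. This holds if zero is in the support of every $T_c$, for example for phase-type laws. Indeed, each $g_c$ is then superlinear, and for $\theta\ne0$ some $\theta\cdot\xi_c$ can be positive, so $\gamma(t\theta)\to\infty$.

**Model B (Harrison–Reiman).** This is Brownian motion with drift $\mu$ and positive definite covariance $\Sigma$, reflected in $\mathbb R^d_+$ with matrix $R$. Put
$$\gamma(\theta)=\mu\cdot\theta+\tfrac12\theta^{\mathsf T}\Sigma\theta,\qquad \gamma_j(\theta)=(P\theta)_j-\theta_j,\qquad K=\{\gamma\le0\}.$$

In both models we assume the usual stability condition, which reads $R^{-1}\nabla\gamma(0)<0$. Let $Z$ be the stationary vector. In Model J this is the queue vector under any stationary law of the queue lengths and residual lifetimes; see [6] for existence.

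For $S\subseteq\{1,\dots,d\}$ and $C\subseteq\mathbb R^d$ define
$$K_S=\{\theta\in K:\gamma_j(\theta)\ge0\text{ for }j\notin S\},\qquad \sigma_S=h_{K_S},$$
$$\mathcal T_SC=\{\theta:\ \theta_S\le\eta_S\text{ for some }\eta\in C\cap K_S\}.$$
For a word $w=(S_1,\dots,S_n)$ put $D_w=\mathcal T_{S_n}\cdots \mathcal T_{S_1}\mathbb R^d$.

Let $N$ be the integer defined from the data in (9). In Model B one may take
$$N=\big\lfloor\big(3+48\,d\,\beta^3\lambda_{\max}(\Sigma)/\lambda_{\min}(\Sigma)\big)^d\big\rfloor .$$

**Theorem 1.** In both models the sets $D_w$ are closed and convex, and $Z/n$ satisfies the LDP on $\mathbb R^d_+$ with speed $n$ and rate function $V=\min_{|w|=N}h_{D_w}$. Explicitly,
$$V(x)=\min_{\substack{S_1,\dots,S_N\\ S_N\supseteq S(x)}}\ \max\big\{\theta^N\cdot x:\ \theta^k\in K_{S_k}\ (k\le N),\ \ \theta^{k+1}_{S_k}\le\theta^k_{S_k}\ (k<N)\big\}. \tag{1}$$

The *action* of an absolutely continuous path in $\mathbb R^d_+$ is $\mathcal A(z)=\int\sigma_{S(z(t))}(\dot z(t))\,dt$. A path is *optimal* if it minimizes $\mathcal A$ given its endpoints. Minimizers of the usual action functionals are optimal in this sense (Section 5). The *momentum* of a segment with increment $v$, whose interior points have support $S$, is the maximizer of $\theta\cdot v$ on $K_S$. It is unique by Lemma 6.

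**Theorem 2.** The least action from $0$ to $x$ is $V(x)$. Every optimal path from $0$ is polygonal with at most $(d+1)N$ segments. At each corner, the momentum coordinates of the nonempty queues do not change.

For $\theta\in\mathbb R^d$, let $\theta^{[S]}$ be the vector that agrees with $\theta$ on $S$ and satisfies $\gamma_j=0$ off $S$. It is constructed in Section 4.

**Corollary 3.** Let $D=\bigcap_{|w|=N}D_w$.

(a) The sets $D$ and $\{\theta:\mathbb Ee^{\theta\cdot Z}<\infty\}$ have the same interior. For nonzero $a\ge0$,
$$\lim_{n\to\infty} n^{-1}\log\mathbb P(a\cdot Z>n)=-\max\{\alpha:\alpha a\in D\}.$$

(b) Suppose the data are algebraic numbers, and the lifetimes in Model J are of phase type. Let $\alpha$ be the decay rate of $Z_j$. Then $e^\alpha$ (Model J), or $\alpha$ (Model B), is algebraic and can be computed exactly.

(c) If $\gamma_j(\theta)\le0$ for all $j$, then $\theta\in D$ if and only if $\gamma(\theta^{[S]})\le0$ for all $S$. In particular, the decay rate of the total population in Model J is the largest $\alpha\ge0$ such that
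$$\gamma\Big(\big(\log[1+(e^\alpha-1)\pi_j(S)]\big)_{j\le d}\Big)\le0\quad\text{for all }S.$$
Here $\pi_j(S)$ is the probability that a route starting at $j$ visits $S$.

(d) In Model J, if $\theta\in K_A$ and $\mathbb E[e^{\theta\cdot Z};Z_i=0]<\infty$ for all $i\in A$, then $\theta\in D$. Hence, under our assumptions, Theorem 2.1(b) and Corollary 2.1(b) of [15] hold without (A1).

For general reflected random walks, by contrast with (b), computing decay rates is undecidable [9].

**Proposition 4.** There is a three-station network with an open set of endpoints for which every optimal path has at least four segments and moves in two incomparable faces.

## 3. One step

Put $u=\theta$ in Model B and $u_j=e^{\theta_j}-1$ in Model J. Let $m=(I-P)u$. In Model J,
$$\gamma_j=g_j\Big(\log\frac{1+(Pu)_j}{1+u_j}\Big).$$
So in both models $\gamma_j$ has the sign of $-m_j$ and is nondecreasing in $\theta_l$ for $l\ne j$.

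Let $R^\theta$ be the matrix with columns $-\nabla\gamma_j(\theta)$. In Model B it is $R$. In Model J it is $(I-P^\theta)^{\mathsf T}\operatorname{diag}(g_j')$, where $p^\theta_{jl}=p_{jl}e^{\theta_l}/(1+(Pu)_j)$. The routing matrix $P^\theta$ has the same possible transitions and exits as $P$. Hence $R^\theta$ is a nonsingular M-matrix.

In Model J, the Jacobian $P^\theta-I$ of $(s_j)_j$ is invertible and $g_j''>0$. Therefore
$$\textstyle\sum_jb_j\gamma_j\ \text{ has positive definite Hessian whenever all }b_j>0. \tag{2}$$

In Model J we also use the convex Hamiltonian of [17],
$$H_S=\Lambda+\sum_{j\in S}\gamma_j+\sum_{j\notin S}\gamma_j^+ ,$$
and put $\hat K_S=\{H_S\le0\}$. In Model B put $\hat K_S=K_S$. In both models $\hat K_S$ is compact and convex, and $0\in K_S\subseteq\hat K_S\subseteq K$.

**Lemma 5.** For each $\theta\in\hat K_S$ there is $\theta'\in K_S$ with $\theta'\le\theta$ and $\theta'_S=\theta_S$. Hence $\sigma_S(v)=h_{\hat K_S}(v)$ whenever $v\le0$ off $S$.

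*Proof.* Only Model J needs proof. Starting from $u'=u$, iterate $u'_j\leftarrow\min(u_j,(Pu')_j)$ for $j\notin S$. The iterates decrease and stay above $\min(0,u_1,\dots,u_d)>-1$. The limit has $\gamma_j(\theta')\ge0$ off $S$, with equality wherever $\theta'_j<\theta_j$. For the other $j$, monotonicity gives $\gamma_j(\theta')\le\gamma_j(\theta)$. Also $\Lambda(\theta')\le\Lambda(\theta)$. Thus $\gamma(\theta')\le H_S(\theta)\le0$. ∎

For $S\neq\emptyset$ and small $\varepsilon>0$, the vector $\varepsilon(I-P)^{-1}1_S$ is a Slater point of $\hat K_S$. Indeed, in this direction the derivative at zero of $\gamma_j$ vanishes for $j\notin S$, while that of $\gamma$ is $1_S\cdot R^{-1}\nabla\gamma(0)<0$.

A *chain* is a sequence $z^0,\dots,z^n$ in $\mathbb R^d_+$. Its cost is the sum over its steps of
$$\operatorname{cost}(z,z')=\sigma_{S(z')}(z'-z)\ge0 .$$
Note that the face is that of the *endpoint*. Since $K_S$ increases with $S$, the cost is lower semicontinuous. Lemma 5 and the Slater points give positive constants such that
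$$\varepsilon\|z'\|_1-C\|z\|_1\le \operatorname{cost}(z,z')\le C\|z'-z\|_1. \tag{3}$$

Suppose that
$$v=t\nabla\gamma(\theta)+R^\theta y,\qquad t>0,\quad y\ge0,\quad y_S=0, \tag{4}$$
with $y\le t\mathbf 1$ in Model J. Then $\Psi=t\gamma-\sum_jy_j\gamma_j$ is convex, is nonpositive on $K_S$, and has gradient $v$ at $\theta$. Consequently
$$\sigma_S(v)\le\theta\cdot v-\Psi(\theta). \tag{5}$$

A *tilt* for $(v,S)$ is a solution $(\theta,t,y)$ of (4) with $\theta\in K_S$, $\gamma(\theta)=0$ and $y_j\gamma_j(\theta)=0$ for all $j$. In Model J we also require $y_j<t$ for all $j$. A tilt for the step $z\to z'$ is a tilt for $(z'-z,S(z'))$. One should think of $t$ as the duration and of $y$ as the idle times.

**Lemma 6.** (a) If $v\ne0$ and $v\le0$ off $S$, then $(v,S)$ has a tilt.

(b) Given a tilt and $S'\supseteq S$ with $y_{S'}=0$, the vector $\theta$ is the unique maximizer of $\eta\cdot v$ over $\eta\in K_{S'}$. Hence $\sigma_{S'}$ is differentiable at $v$, with gradient $\theta$.

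*Proof.* (b) Here $\Psi(\theta)=0$ and $\Psi$ is strictly convex, by (2) in Model J. So $0\ge\Psi(\eta)>v\cdot(\eta-\theta)$ for $\eta\in K_{S'}\setminus\{\theta\}$.

(a) If $S=\emptyset$, take $\theta=0$ and solve (4) for $y$. Stability gives $y\ge0$ for large $t$. In Model J, $t\mathbf 1-y=(R^0)^{-1}(t\nabla\Lambda(0)-v)>0$ by reachability.

If $S\ne\emptyset$, maximize $\theta\cdot v$ on $\hat K_S$ and apply the Kuhn–Tucker theorem.

In Model B this gives everything except $t>0$. Suppose $t=0$ and let $O=S(y)$. Then $R_{OO}y_O=v_O\le0$, which forces $y=0$ and $v=0$, a contradiction.

In Model J it gives $v\in t\,\partial H_S(\theta)$ with $t>0$ and $H_S(\theta)=0$. Thus (4) holds with $y\le t\mathbf 1$. For $j\notin S$ we have $y_j=0$ if $\gamma_j(\theta)>0$, and $y_j=t$ if $\gamma_j(\theta)<0$. Let $O=\{j:y_j=t\}$. For $j\in O$,
$$0\ge v_j=t\,\partial_j\Lambda+\sum_{i\notin O}(t-y_i)\,\partial_j\gamma_i .$$
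All terms on the right are nonnegative, so they vanish. Then $O$ receives no exogenous arrivals and no customers from other stations, so $O=\emptyset$. Hence $\gamma_j(\theta)\ge0$ off $S$, and $\gamma(\theta)=H_S(\theta)=0$. ∎

**Fluid paths.** We use a standard fact [5, §3.11]. For a nonsingular M-matrix $A$ and any $q$, exactly one $y\ge0$ satisfies $q+Ay\ge0$ and $y\cdot(q+Ay)=0$. It is the least element of $\{y\ge0:q+Ay\ge0\}$.

For $z\ge0$, let $y(s)$ be this solution for $A=R^\theta$ and $q=z+s\nabla\gamma(\theta)$. Call
$$z(s)=z+s\nabla\gamma(\theta)+R^\theta y(s)$$
the *$\theta$-fluid path* from $z$. It has the following properties.

- By the least-element property, $y$ is convex with $y(0)=0$, hence nondecreasing. So $(z(\cdot),y(\cdot))$ solves the Skorokhod problem.
- The support of $y(s)$ increases, so the path has at most $d+1$ linear pieces.
- By uniqueness, its continuation after time $s$ is the $\theta$-fluid path from $z(s)$.
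- In Model J the vector $s\mathbf 1$ is feasible from any starting point, so $\dot y\le\mathbf 1$.

If $(\theta,t,y)$ is a tilt for $z\to z'$, then $y(t)=y$ and $z(t)=z'$. Applying (5) to $\dot z(s)$ shows that this path has action at most $\theta\cdot(z'-z)=\operatorname{cost}(z,z')$.

Two consecutive steps with tilts $(\theta,t,y)$ and $(\theta,t',y')$ can be *merged* into one step with tilt $(\theta,t+t',y+y')$. This changes neither the cost nor the fluid path.

## 4. Optimal chains are short

In this section $z^0,\dots,z^n$ has least cost among chains with the same endpoints and the same number of steps. Step $k$, from $z^{k-1}$ to $z^k$, has tilt $(\theta^k,t_k,y^k)$. The vectors $u^k$ and $m^k$ correspond to $\theta^k$.

**Lemma 7.** Let $1\le k<n$. If $z^k_j>0$, then $\theta^{k+1}_j=\theta^k_j$. For every $j$,
$$(u^{k+1}_j-u^k_j)\,m^k_j\ge0. \tag{6}$$

*Proof.* Suppose $y^k_j=0$, and replace $z^k$ by $z^k+\varepsilon e_j$. Apply Lemma 6(b) to steps $k$ and $k+1$, using $S'=S(z^k)\cup\{j\}$ for step $k$. The cost changes by $\varepsilon(\theta^k_j-\theta^{k+1}_j)+o(\varepsilon)$. Hence $\theta_j^{k+1}\le\theta_j^k$. If $z^k_j>0$, then $y_j^k=0$ and both signs of $\varepsilon$ are allowed, which gives equality.

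So if $\theta_j$ increases, then $y^k_j>0$ and $m^k_j=0$. If it decreases, then $z^k_j=0$, and $\theta^k\in K_{S(z^k)}$ gives $m^k_j\le0$. ∎

The next lemma says that the momenta cannot oscillate.

**Lemma 8.** For $1\le a<b\le n$,
$$\sum_{k=a}^{b-1}\|u^{k+1}-u^k\|_1\le2\beta\,\|u^b-u^a\|_1.$$

*Proof.* Let $\delta^k=u^{k+1}-u^k$, so that $m^{k+1}=m^k+\delta^k-P\delta^k$. By (6), $|m^k+\delta^k|=|m^k|+|\delta^k|$. Hence $|m^{k+1}|\ge|m^k|+(I-P)|\delta^k|$. Summing gives
$$(I-P)\sum_k|\delta^k|\le|m^b|-|m^a|\le(I+P)|u^b-u^a|.$$
Multiply by $(I-P)^{-1}\ge0$ and use $(I-P)^{-1}(I+P)\le2(I-P)^{-1}$. ∎

**Eliminating idle stations.** For a set $J$ of stations, $m_J=0$ is equivalent to $u=E_Ju_{J^c}$, where
$$(E_Jx)_{J^c}=x,\qquad (E_Jx)_J=(I-P_{JJ})^{-1}P_{JJ^c}\,x .$$
With $J=S^c$, this constructs $\theta^{[S]}$. For such $u$ we have $m_{J^c}=(I-P^J)u_{J^c}$, where
$$P^J=P_{J^cJ^c}+P_{J^cJ}(I-P_{JJ})^{-1}P_{JJ^c}\ge0.$$
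Decomposing walks at their visits to $J^c$ shows that $\sum_i(P^J)^i$ is the $J^c\times J^c$ block of $(I-P)^{-1}$. It also shows that $E_J$ is dominated by the $J^c$ columns of $(I-P)^{-1}$.

Write $G(u)=\gamma(\theta)$ and $G_J=G\circ E_J$.

**Lemma 9.** There are constants $\kappa,\ell>0$ with the following property. For every $J$ and all distinct zeros $u=E_Jx$ and $u'=E_Jx'$ of $G$,
$$\|u-u'\|_1\le\kappa\max\{|\partial_jG_J(x)|:x_j\ne x'_j\}, \tag{7}$$
$$\|\nabla G_J(x)-\nabla G_J(x')\|_\infty\le\ell\,\|u-u'\|_1. \tag{8}$$

*Proof.* In Model B,
$$0=\nabla G_J(x)\cdot(x'-x)+\tfrac12(u'-u)^{\mathsf T}\Sigma(u'-u).$$
So $\kappa=2d/\lambda_{\min}$ works. The difference of gradients is $E_J^{\mathsf T}\Sigma(u-u')$, so $\ell=\beta\lambda_{\max}$ works.

In Model J, (8) follows from smoothness and compactness. For (7), regard $G_J$ as a function $\tilde\gamma$ of $\vartheta=\theta_{J^c}$. The rows of $E_J$ are substochastic, so each $\theta_i$ is a log-sum-exp function of $\vartheta$. Hence $\Lambda$ is convex in $\vartheta$. The terms $\gamma_j$ with $j\in J$ vanish. The others have their original form, with routing matrix $P^J$. By (2) for $P^J$, the Hessian of $\tilde\gamma$ is positive definite.

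Thus $\tilde\gamma$ is strongly convex on the compact convex projection of $K$. Two zeros therefore satisfy $\|\vartheta'-\vartheta\|^2\le C|\nabla\tilde\gamma(\vartheta)\cdot(\vartheta'-\vartheta)|$. This gives (7), because the coordinatewise change from $\vartheta$ to $x$ is bi-Lipschitz there. ∎

Define
$$M=1+8\beta^2\kappa\ell,\qquad N=\lfloor(3M)^d\rfloor. \tag{9}$$

**Proposition 10.** If $\theta^{k+1}\ne\theta^k$ for all $k$, then $n\le N$.

*Proof.* Consider an interval $\mathcal I=\{a,\dots,b\}$ of steps and a partition of the stations into sets $A,B,J$ such that, for all $k\in\mathcal I$,

- $z^k_j>0$ for $j\in B$;
- $z^{k-1}_j=0$ and $y^k_j>0$ for $j\in J$.

We prove $|\mathcal I|\le(3M)^{|A|}$ by induction on $|A|$. The proposition is the case $B=J=\emptyset$.

On $\mathcal I$, the vector $u_B^k$ is constant by Lemma 7, and $u^k=E_Ju^k_{J^c}$. If $A=\emptyset$, then $u^k$ is constant, so $|\mathcal I|\le1$. Now let $A\neq\emptyset$ and $a<b$. By Lemma 8, $r=\|u^b-u^a\|_1>0$.

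*Reduced dynamics.* Divide coordinate $j$ of (4) by $t_k\,du_j/d\theta_j$. Where $\gamma_j=0$, the $u$-gradient of $-\gamma_j$ is a positive multiple of $Re_j$. We obtain
$$\zeta^k=\nabla G(u^k)+R\bar y^k,$$
where $\zeta^k$ has the same signs as $z^k-z^{k-1}$, and $\bar y^k\ge0$ has the same support as $y^k$. Apply $E_J^{\mathsf T}$, using $\zeta^k_J=0$ and $\bar y^k_B=0$. The coordinates in $A$ give
$$\zeta^k_A=v^k+(I-Q)\bar y^k_A,\qquad v^k=\nabla_AG_J(u^k_{J^c}),\qquad Q=(P^J_{AA})^{\mathsf T}. \tag{10}$$
Here $Q\ge0$ and $\sum_{i\ge0}Q^i\mathbf 1\le\beta\mathbf 1$.

*Splitting the interval.* Each $u^k$ is at distance at least $r/2$ from $u^a$ or from $u^b$. So (7) gives $\|v^k\|_\infty\ge r/(2\kappa)$. By (8) and Lemma 8, the total variation of $v^k$ on $\mathcal I$ is at most $2\beta\ell r$.

Start a new subinterval whenever $v^k$ differs by more than $r/(4\beta\kappa)$ from its value at the start of the current one. This gives at most $M$ subintervals. Fix one, with first value $v$. Put $\nu=\|v\|_\infty>0$ and $\varepsilon=1/(2\beta)$. Throughout this subinterval, $\|v^k-v\|_\infty\le\varepsilon\nu$.

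*Case 1: $v_j<-\varepsilon\nu$ for some $j\in A$.* Then $v^k_j<0$ throughout. If $z_j^{k-1}=0$, then (10) gives $0\le\zeta^k_j<\bar y^k_j$, so $y_j^k>0$ and $z^k_j=0$.

Let $k_0$ be the first index of the subinterval with $z_j^{k_0}=0$, if there is one. Before $k_0$ we may move $j$ to $B$, and after $k_0$ we may move it to $J$. So the subinterval has at most $2(3M)^{|A|-1}+1$ elements.

*Case 2: $v\ge-\varepsilon\nu\mathbf 1$.* Then $v_j=\nu$ for some $j\in A$, and $v^k\ge-2\varepsilon\nu\mathbf 1$. For each $i\in A$, either $\bar y^k_i=0$ or $\zeta^k_i\le0$. By (10), $\bar y^k_A\le2\varepsilon\nu\mathbf 1+Q\bar y^k_A$. Iterating gives $Q\bar y^k_A\le2\varepsilon\nu(\beta-1)\mathbf 1$. Hence
$$\zeta^k_j\ge(1-\varepsilon)\nu-2\varepsilon\nu(\beta-1)=\varepsilon\nu>0 .$$
So $z^k_j>0$ throughout, and we may move $j$ to $B$.

In both cases the subinterval has at most $3(3M)^{|A|-1}$ elements. This completes the induction. ∎

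## 5. The formula and the optimal paths

Let $U(a,x)$ be the infimum of the costs of chains from $a$ to $x$. From now on put $V(x)=U(0,x)$. We show that this is the function in (1).

By (3) and lower semicontinuity, there is a cheapest chain among those with at most $n$ steps. Take one with the fewest steps. It has no zero steps, and merging shows that consecutive $\theta^k$ differ. By Proposition 10,
$$U(a,x)\text{ is attained by a chain with at most }N\text{ steps.} \tag{11}$$
The function $V$ is positively homogeneous. By (3) and (11), $U(a,\cdot)$ is Lipschitz and $V(x)\ge c_0\|x\|$ for some $c_0>0$.

**Proof of the formula.** Let $C$ be closed and convex, contain $0$, and be stable under decreasing coordinates. By Lemma 5, we may replace $K_S$ by $\hat K_S$ in the definition of $\mathcal T_SC$. So $\mathcal T_SC$ has the same properties. Its support function is infinite unless $x\ge0$ and $S(x)\subseteq S$. For such $x$,
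$$h_{\mathcal T_SC}(x)=h_{C\cap\hat K_S}(x)=\inf_{z\ge0}\big[h_C(z)+h_{\hat K_S}(x-z)\big]=\inf_{z\ge0}\big[h_C(z)+\sigma_S(x-z)\big].$$
The middle equality is Fenchel duality. No closure is needed, because the infimal convolution is finite on $\mathbb R^d$. The last equality is Lemma 5.

Minimizing $\sigma_S(x-z)$ over $S\supseteq S(x)$ gives $\operatorname{cost}(z,x)$. By induction, $\min_{|w|=n}h_{D_w}(x)$ is the least cost of an $n$-step chain from $0$ to $x$. Zero steps are free, so (11) yields (1). ∎

**Proof of Theorem 2.** Along an absolutely continuous path,
$$U(a,z(t))-U(a,z(t-h))\le\sigma_{S(z(t))}\big(z(t)-z(t-h)\big).$$
Divide by $h$, let $h\downarrow0$ and integrate. Every path from $a$ to $x$ therefore has action at least $U(a,x)$. The fluid path of a cheapest chain attains this value.

Let $z$ be optimal from $0$ to $x$, and fix a partition $(t_i)$ of its time interval. Join consecutive points $z(t_i)$ by cheapest chains. The resulting chain costs at most $\mathcal A(z)=V(x)$, so it is itself cheapest. After merging it has at most $N$ steps, by Proposition 10. Its fluid path is a polygon with at most $(d+1)N$ segments that visits the points $z(t_i)$ in order. Its vertices lie in the compact set $\{V\le V(x)\}$.

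Take nested partitions with mesh tending to zero, and pass to a subsequence. We obtain a polygon $\Pi$ with at most $(d+1)N$ segments and a nondecreasing $\tau$ with $z=\Pi\circ\tau$ on a dense set. By continuity, $z$ is polygonal with at most $(d+1)N$ segments.

The vertices of $z$ form a chain, and each step costs at most the action of its segment. So the chain is cheapest, and equality holds at each step. By Lemma 6, its vectors $\theta^k$ are the momenta of the segments. Lemma 7 now gives the conservation law. ∎

**The usual action functionals.** In Model J the usual Lagrangian is the Legendre transform $H_S^*$ [17], and $H_S^*\ge\sigma_S$. On the fluid path of a tilted step, $H_{S(z)}\ge\gamma-\sum_j\dot y_j\gamma_j$, so $H^*_{S(z)}(\dot z)\le\theta\cdot\dot z$.

In Model B the usual action of a reflected path $z=\phi+Ry$ is $\int\gamma^*(\dot\phi)$. For $\eta\in K_{S(z)}$ we have $\eta\cdot\dot z\le\eta\cdot\dot\phi-\gamma(\eta)\le\gamma^*(\dot\phi)$. On the fluid path of a tilted step, $\dot\phi=\nabla\gamma(\theta)$ and $\gamma^*(\dot\phi)=\theta\cdot\dot z$.

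Thus in both models the usual action dominates $\mathcal A$ and has the same minimum.

## 6. The large deviation principle

For Model B, Majewski [12] proved that $Z/n$ satisfies the LDP whose rate at $x$ is the infimum of the usual action over paths from $0$ to $x$; see also [7]. So Theorem 1 is proved for Model B.

For Model J we give a direct proof, since the hypotheses of [16] exclude tandem networks and Erlang laws. Let $L(t)$ be the queue process.

### Lower bound

We use the change of measure of [15]. For a given $\theta$, give each new lifetime of clock $c$ the relative density $e^{s_c(\theta)-\gamma_c(\theta)T_c}$. Give each displacement the relative density $e^{\theta\cdot\xi_c-s_c(\theta)}$. The result is a generalized Jackson network in which a running clock $c$ contributes drift $\nabla\gamma_c(\theta)$.

The fluid limit theorem [4] applies to this network. If $L(0)/n\to z$ and the initial residuals are $o(n)$, then the scaled queues and idle times converge locally uniformly, in probability, to the $\theta$-fluid path $(z(s),y(s))$.

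Take a cheapest chain from $0$ to $x$. Start in the stationary law and use $\theta^k$ for time $nt_k$, successively for each $k$. Residuals remain $o(n)$, since they are bounded by maxima of $O(n)$ integrable lifetimes. So $L/n$ ends near $x$ with probability tending to one.

In each stage, the numbers of draws and rings of a clock differ by at most one. Its drawn lifetimes sum to its running time up to $o(n)$. Thus the log-likelihood ratio of stage $k$, divided by $n$, converges in probability to
$$\theta^k\cdot(z^k-z^{k-1})-t_k\gamma(\theta^k)+\sum_jy^k_j\gamma_j(\theta^k)=\operatorname{cost}(z^{k-1},z^k).$$
By stationarity, for every $\varepsilon>0$,
$$\liminf_n n^{-1}\log\mathbb P(\|Z/n-x\|<\varepsilon)\ge-V(x).$$

### Upper bound

By Markov's inequality and homogeneity, it suffices to prove that $\mathbb Ee^{\lambda V(Z)}<\infty$ for all $\lambda<1$. We build a Lyapunov function from a mollified subsolution, in the spirit of [8], and from truncated residuals, as in [15].

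First note that
$$H_S(\lambda\theta)<0\quad\text{for }0<\lambda<1\text{ and }\theta\in\operatorname{conv}K_S\setminus\{0\}. \tag{12}$$
By convexity it is enough to treat $\theta\in K_S\setminus\{0\}$. Then $m\ne0$, so some $\gamma_j(\theta)$ is nonzero, and it is positive if $j\notin S$. For this $j$ we have $\gamma_j(\lambda\theta)\le g_j(\lambda s_j(\theta))<\lambda\gamma_j(\theta)$. Hence $H_S(\lambda\theta)<\lambda H_S(\theta)\le0$.

**Lemma 11.** For $0<\varepsilon<1/4$ there is a positively homogeneous function $f\ge(1-3\varepsilon)V$ on $\mathbb R^d_+$, smooth off the origin, with $\sup_{z\ne0}H_{S(z)}(\nabla f(z))<0$.

*Proof.* Fix $\eta>0$ and put $S_\delta(z)=\{j:z_j>\delta\|z\|_1\}$. Define
$$W_\delta(x)=\inf\int\big(\sigma_{S_\delta(z)}(\dot z)+\eta\|\dot z\|\big)\,dt,$$
the infimum being over Lipschitz paths in $\mathbb R^d_+$ from $0$ to $x$. These functions are homogeneous, and Lipschitz uniformly in $\delta$.

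We claim that $\liminf_{\delta\to0}W_\delta(x)\ge V(x)$. Nearly optimal paths $z^\delta$ have bounded length. Parametrize them on $[0,1]$ at constant speed. Along a subsequence, $z^\delta\to z$ uniformly and $\dot z^\delta\to\dot z$ weakly. Choose a measurable $\theta(t)\in K_{S(z(t))}$ maximizing $\theta\cdot\dot z(t)$. For each $t$, eventually $S(z(t))\subseteq S_\delta(z^\delta(t))$. The integrals are therefore at least $\int\theta\cdot\dot z^\delta-o(1)$, which tends to $\mathcal A(z)\ge V(x)$. This proves the claim.

By equicontinuity we can fix $\delta$ with $W_\delta\ge(1-\varepsilon)V$.

Let $z$ be an interior point of differentiability with $z_j<\delta\|z\|_1$ off $S$. Appending a short segment to a path gives $\nabla W_\delta(z)\cdot v\le\sigma_S(v)+\eta\|v\|$ for all $v$. So $\nabla W_\delta(z)$ is within $\eta$ of $\operatorname{conv}K_S$.

Take a smooth probability density $\chi$ with compact support in $(0,1)^d$, and put
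$$f_0(z)=\int W_\delta(z+\varrho\|z\|_1\omega)\,\chi(\omega)\,d\omega .$$
This function is homogeneous and smooth off the origin. For small $\varrho<\delta$ we have $f_0\ge(1-2\varepsilon)V$, and $\nabla f_0(z)$ is within $2\eta$ of $\operatorname{conv}K_{S(z)}$. Euler's identity gives $\|\nabla f_0\|\ge c_0/2$, whatever $\eta$ is. By (12) and compactness, $f=(1-\varepsilon)f_0$ works when $\eta$ is small. ∎

For $a\ge1$ put $F=\sqrt{a^2+f^2}$ and $\vartheta=\nabla F=(f/F)\nabla f$. The values of $\vartheta$ lie in a compact set $\Theta$ independent of $a$. Since $f\nabla^2f$ is bounded, $\vartheta$ has Lipschitz constant $O(1/a)$. By convexity there is $\eta_0>0$, independent of $a$, such that
$$\sum_{c\text{ running}}\gamma_c(\vartheta(z))\le H_{S(z)}(\vartheta(z))\le-\eta_0\,1\{f(z)\ge a\}. \tag{13}$$

The number $-\gamma_c(\theta)$ is always interior to the domain of the moment generating function of $T_c$. After decreasing $\eta_0$, we can therefore choose $\alpha_c>0$ with $\mathbb Ee^{\alpha_cT_c}<\infty$ and $\alpha_c\ge\eta_0-\gamma_c$ on $\Theta$. Put $\eta_1=\eta_0/(2d+1)$ and
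$$\psi_c(z,r)=\exp\big(-[\gamma_c(\vartheta(z))+\eta_1](r\wedge r_0)+\alpha_c(r-r_0)^+\big),\qquad\bar\psi_c(z)=\mathbb E\psi_c(z,T_c).$$
As $r_0\to\infty$, $\bar\psi_c$ converges uniformly to $\mathbb Ee^{-(\gamma_c(\vartheta)+\eta_1)T_c}<e^{-s_c(\vartheta)}$. Fix $r_0$ and $q<1$, independent of $a$, such that $e^{s_c(\vartheta)}\bar\psi_c\le q$ for all $c$.

For queue vector $z$ and residual lifetimes $r_c$, define
$$\Phi=e^{F(z)}\prod_{c\text{ running}}\psi_c(z,r_c)\prod_{c\text{ idle}}\bar\psi_c(z).$$

*At a ring.* Process simultaneous rings one at a time. Just before clock $c$ rings, its factor is $1$. Let $z'=z+\xi_c$. Given $z'$, its new factor has mean $\bar\psi_c(z')$, whether it restarts or becomes idle. An idle clock $c'$ that starts has mean factor $\bar\psi_{c'}(z')$.

Replacing $z'$ by $z$ changes every factor by $e^{O(1/a)}$, uniformly in the residuals. Also $F(z')-F(z)=\vartheta(z)\cdot\xi_c+O(1/a)$. So the conditional mean of $\Phi$ is multiplied by at most $qe^{O(1/a)}$. Fix $a$ so large that this is at most $1$.

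*Between rings.* There are at most $2d$ clocks. By (13) and the choice of $\alpha_c$,
$$\tfrac{d}{dt}\log\Phi\le2d\eta_1-\eta_0\,1\{f(z)\ge a\text{ or some running }r_c>r_0\}.$$
Where the indicator vanishes, $\Phi$ is bounded. Hence $\dot\Phi\le-\eta_1\Phi+C$.

The next ring time is determined by the current state, and rings do not accumulate. Stopping at successive rings and using Fatou's lemma gives, from every initial state,
$$\mathbb E\Phi(t)\le e^{-\eta_1t}\Phi(0)+C/\eta_1 .$$
In a stationary law, Jensen's inequality then gives, for each $b>0$,
$$\mathbb E[\Phi\wedge b]\le\mathbb E[(e^{-\eta_1t}\Phi+C/\eta_1)\wedge b].$$
Let $t\to\infty$ and then $b\to\infty$ to get $\mathbb E\Phi<\infty$. The clock factors are bounded below, so $\mathbb Ee^{f(Z)}<\infty$. This completes the proof of Theorem 1. ∎

## 7. Proof of Corollary 3

By Theorem 1, $D=\{\theta:\theta\cdot x\le V(x)\text{ for all }x\ge0\}$.

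(a) If $\theta$ is interior to $D$, then $\theta\cdot x\le\lambda V(x)$ for all $x\ge0$ and some $\lambda<1$. The LDP upper bound for $\{V\ge1\}$ gives $\mathbb Ee^{\theta\cdot Z}<\infty$. If $\theta\notin D$, the lower bound gives divergence. By continuity and homogeneity, the decay rate of $a\cdot Z$ is $\inf\{V(x):a\cdot x\ge1\}$, which equals $\max\{\alpha:\alpha a\in D\}$.

(b) In the coordinates $u$, the functions $\gamma$ and $\gamma_j$ are semialgebraic, because phase-type transforms are rational. The conditions (7) and (8) and the operations $\mathcal T_S$ are first-order definable. Tarski's quantifier elimination therefore computes a valid $N$, then $D$, then the endpoint of $D$ on each axis.

(c) Let $\mathcal Q=\{\eta\le\theta:\gamma_j(\eta)\le0\text{ for all }j\}$. It is compact, since $m\ge0$ implies $u\ge0$. The inequality $m\ge0$ also implies $E_Ju_{J^c}\le u$. So $\eta\in\mathcal Q$ implies $\eta^{[S]}\le\eta$ and $\eta^{[S]}\in\mathcal Q$.

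Suppose $\gamma(\theta^{[S]})\le0$ for all $S$. Let $\eta$ maximize $\gamma$ on $\mathcal Q$, and put $J=\{j:\gamma_j(\eta)=0\}$. If $\eta_j<\theta_j$ for some $j\notin J$, we can move $\eta_j$ slightly in both directions, keeping $m_J=0$, without leaving $\mathcal Q$. This contradicts the strict convexity shown in Lemma 9. Thus $\eta=\theta^{[J^c]}$, and $\mathcal Q\subseteq K$.

Every $\eta\in\mathcal Q$ now has $\eta^{[S]}\in\mathcal Q\cap K_S$. So $\mathcal Q\subseteq\mathcal T_S\mathcal Q$ for all $S$, and hence $\theta\in\mathcal Q\subseteq D$.

Conversely, suppose $\gamma(\eta)>0$ for some $\eta=\theta^{[S]}$. Let $x$ be the position at time $1$ of the $\eta$-fluid path from $0$. Since all $\gamma_j(\eta)\le0$, (5) gives $V(x)\le\eta\cdot x-\gamma(\eta)<\theta\cdot x$. So $\theta\notin D$.

For the total population take $\theta=\alpha\mathbf 1$.

(d) Take a cheapest chain from $0$ to $x$. Let $k$ be the last step with $y^k_i>0$ for some $i\in A$, and put $k=0$ if there is none. By Lemma 6(b), each later step costs at least the product of $\theta$ with its increment. It remains to show that $\theta\cdot z^k\le V(z^k)$ when $k>0$.

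The convex function $y_i(s)$ is strictly increasing near the end of step $k$. So, under the changed measure of Section 6, station $i$ is idle for a time of order $n$ while $\|L/n-z^k\|<\varepsilon$, with probability tending to one. Averaging over time and using stationarity gives
$$\mathbb P(Z_i=0,\ \|Z/n-z^k\|<\varepsilon)\ge e^{-nV(z^k)-o(n)}.$$
Finiteness of $\mathbb E[e^{\theta\cdot Z};Z_i=0]$ now gives $\theta\cdot z^k\le V(z^k)$.

The two upper bounds in [15, Theorem 2.1(b)] follow from $\theta\in D$ and Theorem 1. Corollary 2.1(b) there uses (A1) only through these bounds. ∎

**Remark.** No formula can be evaluated in polynomial time for all instances of Model B, unless $\mathrm P=\mathrm{NP}$. Given a graph on $d$ vertices and $k\ge2$, let $A$ have zero diagonal, entries $1$ on edges and entries $-d^2$ on non-edges. Take $P=0$, $\Sigma=2(A+d^3I)$ and $\mu=-(d^3+k-2)\mathbf 1$. Then $\gamma(1_S)>0$ exactly when $S$ is a clique of size at least $k$. By (c), such a clique exists if and only if the decay rate of $\sum_jZ_j$ is less than $1$.

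## 8. Proof of Proposition 4

Take three stations in tandem, with Erlang lifetimes. The pairs (number of phases, phase rate) are $(3,7)$ for arrivals and $(2,24)$, $(6,44)$, $(6,30)$ for the servers. The arrival rate is $7/3$ and the service rates are $12$, $22/3$ and $5$, so the network is stable. With $q_j=e^{\theta_j/6}$,
$$\gamma=7(q_1^2-1)+24\big((q_2/q_1)^3-1\big)+44(q_3/q_2-1)+30(1/q_3-1).$$
Let $\theta$ correspond to $q=(2,2,3/2)$. Then $6\nabla\gamma(\theta)=(-16,39,13)$, and we have the following values.

| $S$ | $q$ for $\theta^{[S]}$ | $\gamma(\theta^{[S]})$ |
|---|---|---|
| $\{1\}$ | $(2,1,1)$ | $0$ |
| $\{2\}$, $\{1,2\}$ | $(2,2,1)$ | $-1$ |
| $\{3\}$ | $(3/2,3/2,3/2)$ | $-5/4$ |
| $\{1,3\}$ | $(2,3/2,3/2)$ | $-23/8$ |
| $\{2,3\}$, $\{1,2,3\}$ | $(2,2,3/2)$ | $0$ |

Let $x=(0,62,26)$. The step $0\to16e_1$ has tilt $\theta^{[\{1\}]}$, with $t=96/47$ and $y=t\,(0,35/44,7/10)$. The step $16e_1\to x$ has tilt $\theta$, with $t=12$ and $y=(4/3,0,0)$. Hence $V(x)\le\theta\cdot x$.

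For small $\varepsilon>0$ put
$$\eta=\theta+\varepsilon(0,-13,35),\qquad\eta'=\theta+\varepsilon(13,13,-27).$$
Both vectors lie in $K$, and both $\eta\cdot x$ and $\eta'\cdot x$ exceed $\theta\cdot x$. By the table, $\eta^{[S]}\in K_S$ for all $S\ne\{2,3\}$, and $\eta'^{[S]}\in K_S$ for all $S\neq\{1\}$.

Almost everywhere along a path, $\dot z$ vanishes off $S(z)$. So a path from $0$ to $x'$ that spends no time in the face $\{2,3\}$ has action at least $\eta\cdot x'$. A path that spends no time in the face $\{1\}$ has action at least $\eta'\cdot x'$. For interior points $x'$ near $x$, both numbers exceed $V(x')$. Every optimal path to $x'$ therefore moves in both faces.

A path from $0$ to an interior point with at most three segments passes through increasing faces. So at least four segments are needed. ∎

The conclusion also holds under the standing hypotheses of [17]. Add slow Poisson streams at stations 2 and 3, and mix each Erlang law with a small amount of the exponential law having its phase rate. The functions $H_S$ change little on compact sets, so the cost of the chain above increases little. By (12), the vectors $\lambda\eta^{[S]}$ and $\lambda\eta'^{[S]}$ remain in $\hat K_S$ for the same sets $S$ as before, where $\lambda<1$ is fixed and close to $1$. The strict inequalities therefore persist.
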